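\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal photon redistribution in the many-source Hong-Ou-Mandel experiment: A logarithmic law beyond two-photon steering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When two emitters feed a beam splitter, the first detected photon entangles them, and a conditional phase shift can steer the second photon to a chosen port. We determine how far such steering can go for $N$ sources of $n$ photons each, behind a balanced multiport and with detection efficiency $\eta$. For single-photon emitters the optimal mean number of photons in the chosen port is exactly $1+\eta(N-1)/2$. For large $n$ all but $(N-1)\ln n/(4\eta)$ photons, to leading order, can be sent to that port, even if it is never measured. No causal protocol does better, including those with coherent feedback. At unit efficiency our upper and lower bounds differ by less than one photon per source for every $N$ and $n$.
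\end{abstract}

\maketitle

\section{Introduction}

Two identical photons that meet at a balanced beam splitter leave through the same port, and which port they take is random \cite{Hong}. If the photons are long, the two detections can be resolved in time \cite{Legero}, and the first one entangles the emitters \cite{Cabrillo,Browne}. Yang, Cai, Peng and Wang pointed out that a Stark shift applied between the detections then decides the path of the second photon \cite{Yang}. \'Alvarez \emph{et al.} demonstrated two-photon steering by phase feedback \cite{Alvarez}, and Martin and Whaley used the same interval to prepare Bell states deterministically \cite{MW}.

Less is known for more photons. Independent atoms radiate directionally after post-selection on earlier detections \cite{Oppel,Bojer}. Cable and Dowling showed that detecting a fixed fraction of two Fock states directs the remainder to one port with high probability \cite{Cable}. The related task of combining laser beams has been studied for its output noise \cite{Muller} and under phase diffusion \cite{Mikos}. In the recent tap-and-correct scheme of Najafabadi \emph{et al.}, the optimal tap takes a number of photons that grows as the square root of the pulse energy \cite{Naja}. To our knowledge, the optimum over all feedback protocols has not been determined.

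In this paper we determine it. Let $N\ge2$ sources emit $n$ photons each into a fixed balanced multiport. Let $B$ be the mean number of photons leaving port 1, with no post-selection, and let $S=Nn-B$ be the number of stray photons. Independent sources without feedback give $B=n$. We write $B_{\max}$ and $S_{\min}$ for the supremum and infimum over all protocols with efficiency $0<\eta\le1$, and we prove three results.

(i) For single-photon emitters and every $N$ and $\eta$,
\begin{equation}
B_{\max}=1+\frac{\eta(N-1)}{2}. \label{r1}
\end{equation}
With port 1 left unmeasured, one can still approach $\eta N/2-21$ or more.

(ii) For $\eta=1$ and every $N$ and $n$,
\begin{equation}
\frac14\ln(\pi n)\le\frac{S_{\min}}{N-1}\le\frac14\ln n+1. \label{r2}
\end{equation}

(iii) For fixed $N$ and $\eta$, as $n\to\infty$,
\begin{equation}
S_{\min}=[1+o(1)]\,\frac{N-1}{4\eta}\ln n. \label{r3}
\end{equation}
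This is achieved with ordinary phase shifters and with port 1 unmeasured.

The article proceeds as follows. Section II A reviews two emitters and defines the model, Sec. II B proves the limits, and Sec. II C attains Eqs. (\ref{r1}) and (\ref{r2}). Section III treats protocols that leave the chosen output undisturbed and completes the proof of Eq. (\ref{r3}).

\section{The basic theory}

\subsection{Simplified model and its generalization}

Take two excited emitters, with $|1\rangle$ the excited and $|0\rangle$ the ground state. The first photon takes either port with probability $1/2$. If it is detected, which has probability $\eta$, the emitters are left in $(|01\rangle\pm|10\rangle)/\sqrt2$ with a known sign. A phase shift fixes the sign, and the second photon then takes port 1 \cite{Yang}. If the first photon is lost, the second is random. Hence
\begin{equation}
B=\frac12+\eta+\frac{1-\eta}{2}=1+\frac\eta2 .
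\end{equation}
Equation (\ref{r1}) shows that this scheme is optimal for $N=2$.

In general we describe the multiport by a real orthogonal matrix $U$ with $U_{1j}=N^{-1/2}$. Any other multiport with a balanced first row differs only by input phases and by mixing among ports $2,\dots,N$, which we call dark.

A \emph{protocol} is a finite sequence of time bins, or a limit of such sequences. Source $j$ has a counter $m_j$ of emitted photons, which starts at $0$ and ends at $n$. In each bin, an arbitrary isometry on the sources and a controller creates light in fresh modes $a_1,\dots,a_N$. Its only constraint is that $m_j$ rises by the number of photons put into $a_j$. The light crosses the multiport once, and $B$ is evaluated there. Each photon is then lost with probability $1-\eta$. The rest goes to the controller, which may store it, measure it in any way, or use it coherently in later bins. Thus the emission rates may be adapted, and the sources may even interact.

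With $C_{ij}=\sum_t\langle a_i^\dagger a_j\rangle_t$ summed over bins,
\begin{equation}
B=n+\frac2N\sum_{i<j}\mathrm{Re}\,C_{ij},\qquad
S=\frac2N\sum_{i<j}\,(n-\mathrm{Re}\,C_{ij}). \label{pairs}
\end{equation}

\subsection{Limits for arbitrary protocols}

By Eq. (\ref{pairs}) it suffices to bound $|C_{12}|$. We do so by mapping the emission onto a random lattice path.

\emph{Surviving photons:} Uniform loss commutes with the multiport, so we place it in front. Let $b_j$ be the surviving part of $a_j$, so that $\langle b_1^\dagger b_2\rangle=\eta\langle a_1^\dagger a_2\rangle$. Let $h_j$ be $m_j$ minus the number of photons lost so far from source $j$. This observable acts only on the source and the lost light. It rises by $b_j^\dagger b_j$ in each bin and is otherwise conserved.

Let $P_t(h,x)$ be the probability that $(h_1,h_2)=h$ and $(b_1^\dagger b_1,b_2^\dagger b_2)=x$ just after the loss in bin $t$. Write $e_1=(1,0)$ and $e_2=(0,1)$. Since $b_1^\dagger b_2$ commutes with $h_1$ and $h_2$, the Cauchy-Schwarz inequality gives
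\begin{equation}
\eta|\langle a_1^\dagger a_2\rangle_t|\le\sum_{h,y}\sqrt{(y_1+1)(y_2+1)P_t(h,y+e_1)P_t(h,y+e_2)}. \label{cs}
\end{equation}

We also need the law of the final value $k$ of $h_1+h_2$. Each emitted photon survives independently, so no bin changes the expectation of $\zeta^{h_1+h_2}(1-\eta+\eta\zeta)^{2n-m_1-m_2}$ for $0<\zeta\le1$. Comparing its initial and final values shows that $k$ is binomial with parameters $2n$ and $\eta$.

\emph{Lattice path:} The law of $h-x$ under $P_t$ equals the law of $h$ under $P_{t-1}$. Hence there is a classical Markov chain, starting at $(0,0)$, whose position and increment in bin $t$ have law $P_t$. Break each increment into unit steps $e_1,e_2$ taken in uniformly random order. This defines an auxiliary monotone path of length $k$. Let $f_j(w)$ be the probability that it enters the site $w$ by a step $e_j$.

Fix $t$, $h$ and $y$, and put $r=y_1+y_2+1$. Pair an ordering of the increment $y+e_1$ with an ordering of $y+e_2$ when they differ only at one marked step. There are $r\binom{r-1}{y_1}$ such marked pairs. The two members have probabilities $P_t(h,y+e_1)/\binom r{y_1+1}$ and $P_t(h,y+e_2)/\binom r{y_1}$. Because
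\begin{equation}
\frac{r\binom{r-1}{y_1}}{\sqrt{\binom r{y_1+1}\binom r{y_1}}}=\sqrt{(y_1+1)(y_2+1)},
\end{equation}
the right side of Eq. (\ref{cs}) is the sum, over all pairs, of the geometric mean of the two probabilities.

The two members of a pair end at $h$ and agree after the marked step. Their marked steps therefore enter the same site $w$, one by $e_1$ and the other by $e_2$. A path enters $w$ at most once, so the probabilities of the first members belonging to $w$, summed over all bins, add up to at most $f_1(w)$. The same holds for the second members and $f_2(w)$. Applying Cauchy-Schwarz at each site gives
\begin{equation}
\eta|C_{12}|\le\sum_w\sqrt{f_1(w)f_2(w)},\qquad \sum_w[f_1(w)+f_2(w)]=\mathbb E k=2\eta n. \label{path}
\end{equation}

\emph{Single photons:} For $n=1$, only the site $(1,1)$ can be entered in both ways, and it is reached with probability $\eta^2$. Thus $\eta|C_{12}|\le\eta^2/2$, and Eq. (\ref{pairs}) yields
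\begin{equation}
B\le1+\eta(N-1)/2. \label{up1}
\end{equation}

\emph{Many photons:} Define $\Phi(w)=\ln[2^{w_1+w_2}/\binom{w_1+w_2}{w_1}]$. It vanishes at the origin, and a step $e_j$ into $w$ changes it by $\ln[2w_j/(w_1+w_2)]$. For $p,p'\in[0,1]$ we have
\begin{align}
p\ln(2p')+(1-p)\ln[2(1-p')]&\le p\ln(2p)+(1-p)\ln[2(1-p)]\nonumber\\
&\le1-2\sqrt{p(1-p)}. \label{ineq}
\end{align}
The first line is Gibbs' inequality. For the second, expand both sides in $2p-1$. The coefficients of $(2p-1)^{2l}$ are $1/[2l(2l-1)]$ and $\binom{2l}l4^{-l}/(2l-1)$, and $\binom{2l}l4^{-l}\ge1/(2l)$.

Use Eq. (\ref{ineq}) at each site with $p=f_1/(f_1+f_2)$ and $p'=w_1/(w_1+w_2)$, and add the increments of $\Phi$. With Eq. (\ref{path}),
\begin{equation}
\mathbb E\,\Phi(w_{\rm end})\le\sum_w\big(f_1+f_2-2\sqrt{f_1f_2}\big)\le2\eta\,(n-|C_{12}|). \label{key}
\end{equation}
For $\eta=1$ the path ends at $(n,n)$, and $\binom{2n}n\le4^n/\sqrt{\pi n}$. Equations (\ref{pairs}) and (\ref{key}) then give the lower bound in Eq. (\ref{r2}).

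For general $\eta$ we use $\binom k{w_1}\le2^k/\sqrt{k+1}$, that is, $\Phi(w_{\rm end})\ge\frac12\ln(k+1)$. A binomial $k$ has $\mathbb E(k+1)^{-1}\le1/[(2n+1)\eta]$. Jensen's inequality therefore gives
\begin{equation}
S\ge\frac{N-1}{4\eta}\ln[(2n+1)\eta] \label{low}
\end{equation}
for every protocol.

\subsection{Controllable system with homodyne feedback}

Let each source now be a mode $a_j$ that starts in $|n\rangle$ and decays at unit rate. For $n=1$ it can be the Raman-driven ion of Ref. \cite{Yang} in the bad-cavity limit. We put $s=e^{-t}$.

We use the standard feedback equation \cite{WM}. Suppose a decay channel $c$ is homodyned with record $dJ=\sqrt\eta\langle c+c^\dagger\rangle dt+dW$, and the unitary $e^{iG\,dJ}$ is applied immediately. Then the averaged master equation gains the terms $\mathcal D[G]\rho+i\sqrt\eta[G,c\rho+\rho c^\dagger]$, where $\mathcal D[G]\rho=G\rho G^\dagger-\frac12\{G^\dagger G,\rho\}$. Independent channels add.

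Homodyne every port $l$ with $c^{(l)}=-i\sum_jU_{lj}a_j$. Since $U$ is orthogonal, $dJ_j=\sum_lU_{lj}dJ^{(l)}$ is a homodyne record of $c_j=-ia_j$ alone. Feed it back to source $j$ through the level shift
\begin{equation}
G=g(t)\sqrt{n-a^\dagger a},\qquad g(t)=(e^{t+t_0}-1)^{-1/2}, \label{gain}
\end{equation}
where $t_0>0$ keeps the gain finite. For $n=1$ this is a Stark shift of one level. The gain is then that of Wiseman's adaptive phase measurement \cite{Wiseman,Martin}. The idea of cancelling measurement noise by feedback is also known \cite{Hofmann}.

The sources stay in a product state, and each obeys
\begin{equation}
\dot\rho=\mathcal D[a]\rho+\mathcal D[G]\rho+\sqrt\eta\,[G,a\rho-\rho a^\dagger]. \label{me}
\end{equation}
The feedback does not change the populations, so $\langle a^\dagger a\rangle=ns$. With $z=\langle a\rangle$,
\begin{equation}
B=n+(N-1)\int_0^\infty|z|^2dt. \label{Bz}
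\end{equation}

\emph{Single photons:} For $n=1$, Eq. (\ref{me}) gives $\dot z=-\frac12(1+g^2)z+\sqrt\eta\,gs$. Since $\dot g=-\frac12(1+g^2)g$, the solution is
\begin{equation}
z=\sqrt\eta\,g\,(1-s). \label{z}
\end{equation}
As $t_0\to0$, $z^2$ increases to $\eta s(1-s)$, whose integral is $\eta/2$. Equations (\ref{up1}) and (\ref{Bz}) now prove Eq. (\ref{r1}).

\emph{Many photons:} Take $\eta=1$, and first $t_0=0$, so that $g^2=s/(1-s)$. Consider
\begin{equation}
|\psi(t)\rangle=\sum_{m=0}^n\sqrt{\tbinom nm s^m(1-s)^{n-m}}\,|m\rangle .
\end{equation}
It satisfies $a|\psi\rangle=G|\psi\rangle$. On this state the right side of Eq. (\ref{me}) therefore reduces to $\frac12\{G^2-a^\dagger a,\rho\}$. Direct differentiation gives $|\dot\psi\rangle=\frac12(G^2-a^\dagger a)|\psi\rangle$, so $|\psi\rangle\langle\psi|$ is an exact solution.

For $t_0>0$ the corresponding solution is $|\psi(t+t_0)\rangle$. Its initial value tends to $|n\rangle$ as $t_0\to0$, and the evolution contracts the trace distance. Since $|z|^2\le ns$, the true value of Eq. (\ref{Bz}) converges to the one computed from $|\psi(t)\rangle$.

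Put $q=1-s$, and let $R$ be binomial with parameters $n$ and $q$. Then $z=g\,\mathbb E\sqrt R$, $ns=g^2\,\mathbb ER$ and $g^2dt=dq/q$. Hence
\begin{equation}
\frac S{N-1}\to\int_0^1\mathrm{Var}\big(\sqrt R\big)\,\frac{dq}q .
\end{equation}
The Efron-Stein inequality \cite{ES} gives $\mathrm{Var}(\sqrt R)\le nq(1-q)\,\mathbb E(\sqrt{R'+1}-\sqrt{R'})^2$, where $R'$ is binomial with parameters $n-1$ and $q$. Moreover, $(\sqrt{l+1}-\sqrt l)^2\le1/(4l+1)$ and $\int_0^1n(1-q)\Pr(R'=l)\,dq=(n-l)/(n+1)$. Therefore
\begin{equation}
\frac{S_{\min}}{N-1}\le\sum_{l=0}^{n-1}\frac{n-l}{(n+1)(4l+1)}\le1+\frac14\left(\sum_{l=1}^{n-1}\frac1l-\frac n{n+1}\right)\le1+\frac14\ln n .
\end{equation}
The last step is immediate for $n=1$. For $n\ge2$ it follows from $\sum_{l<n}1/l\le\ln n+0.58$. This proves Eq. (\ref{r2}).

\section{Quantum trajectory analysis with an undisturbed output}

The protocol above consumes the light in port 1. We now measure only the dark ports, so that the steered photons remain available as a beam.

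\subsection{Single-photon emitters}

Keep the feedback of Eq. (\ref{gain}) with $n=1$, but replace the record of port 1 by artificial white noise. Define $X_j=a_j+a_j^\dagger$, $Y_j=c_j+c_j^\dagger$ and $\Pi=\sum_j|0\rangle_j\langle0|$, and let a bar denote the average over $j$. The master equation is the sum of $N$ copies of Eq. (\ref{me}), minus the cross term of port 1,
\begin{equation}
i\sqrt\eta\,g\,[\Pi,\bar c\rho+\rho\bar c^\dagger],\qquad \bar c=(\bar Y-i\bar X)/2 .
\end{equation}
For an observable $A$, removing this term adds to $d\langle A\rangle/dt$ the amount
\begin{equation}
\Delta(A)=\tfrac12\sqrt\eta\,g\,\big\langle\{A',\bar Y\}-i[A',\bar X]\big\rangle,\qquad A'=i[\Pi,A].
\end{equation}
The populations are unaffected.

Let $v=\langle\bar Y^2\rangle$. We have $\bar X'=-\bar Y$, $\bar Y'=\bar X$ and $\|[\bar X,\bar Y]\|=2/N$. For $A=\bar Y^2$ we have $A'=\{\bar X,\bar Y\}$, so that $\frac12\{A',\bar Y\}=2\bar Y\bar X\bar Y+2\bar X/N^2$ and $\|[A',\bar X]\|\le4/N$. It follows that
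\begin{equation}
|\Delta(\bar X)|\le g\,(v+1/N),\qquad|\Delta(\bar Y^2)|\le g\,(2v+4/N).
\end{equation}
Under Eq. (\ref{me}) alone, $\langle Y_iY_j\rangle$ with $i\ne j$ decays at the rate $1+g^2$. Combining the two contributions,
\begin{equation}
\dot v\le-(1-g)^2(v-1/N)+6g/N .
\end{equation}
Since $v(0)=1/N$ and $\int_0^\infty g\,dt\le\pi$, we get $v+1/N\le(2+6\pi)/N<21/N$.

The mean dipole $\beta=\langle\bar X\rangle/2$ thus obeys $d(\beta/g)/dt\ge\sqrt\eta\,s-21/(2N)$. Hence $\beta\ge z-21tg/(2N)$, with $z$ given by Eq. (\ref{z}). The flux in port 1 is
\begin{equation}
N\langle\bar a^\dagger\bar a\rangle\ge N\beta^2\ge Nz^2-21\,tgz\ge Nz^2-21\,te^{-t}.
\end{equation}
Integrating gives $B\ge N\int z^2dt-21$, which tends to $\eta N/2-21$ as $t_0\to0$. This completes result (i).

\subsection{Many-photon sources}

Here the sources are freely decaying cavities, and the only actuators are phase shifters $\phi_j$ in front of the multiport. In the rescaled time $\tau=n(1-e^{-t})$, each source puts $n$ photons into the flat mode on $[0,n]$.

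A fraction $\gamma$ of the surviving dark light goes to photon counters. The rest is homodyned, with overall efficiency $\eta'=(1-\gamma)\eta$. We fix $\gamma\in(0,1)$, an angle $\delta\in(0,\pi/3)$, a fraction $\epsilon\in(0,1/4)$ and a large time $K$, and we set
\begin{equation}
T=\epsilon n,\qquad\sigma^2=\frac{N-1}{4\eta'},\qquad\Lambda=\frac{\sigma^2}{2\cos\delta-1}.
\end{equation}
Constants $C$ depend only on $N,\eta,\gamma,\delta$. Terms $O(1)$ stay bounded as $n\to\infty$ with all other parameters fixed.

We first analyze the protocol on $[0,T]$ for coherent inputs of unit flux and unknown phases $\theta_j$. This use of coherent states to describe number states follows Ref. \cite{Molmer}. Let $\xi_j=\theta_j-\phi_j$, and let $Q$ project onto vectors whose components sum to zero. With functions of $\xi$ taken componentwise, the stray flux is
\begin{equation}
I=\|Qe^{i\xi}\|^2\le\|Q\xi\|^2 .
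\end{equation}
The protocol consists of runs. Each run begins with acquisition and continues with tracking.

\emph{Acquisition:} Divide a time $K$ equally among $N+1$ settings: all $\phi_j=0$, and $\phi_j=\pi$ for one $j$ at a time. In each setting, measure each quadrature for half of the time. Flipping input $j$ changes the $j$th component of $Qe^{i\xi}$ by $-2(1-1/N)e^{i\theta_j}$. This gives an unbiased estimate of $e^{i\theta_j}$ with mean squared error at most $C/K$.

Set $\phi_j$ to the argument of the estimate. Taking $\xi_j\in[-\pi,\pi]$, its modulus is at most $\pi$ times the estimation error, so $\mathbb E\|\xi\|^2\le C/K$. This stage costs at most $NK$ photons.

\emph{Tracking:} Let $\tau\ge K$ denote the age of the run. The dark ports give the vector record $dJ=2\sqrt{\eta'}\,Q\sin\xi\,d\tau+Q\,dW$. We apply $d\phi=dJ/(2\sqrt{\eta'}\,\tau)$. The mean $\bar\xi$ is then constant, and $u=Q\xi$ obeys
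\begin{equation}
du=-\frac{Q\sin\xi}{\tau}\,d\tau-\frac{Q\,dW}{2\sqrt{\eta'}\,\tau}.
\end{equation}
Call a run \emph{good} if, continued without interruption, it has $|\bar\xi|\le\delta/2$ and $\|u\|<\delta/2$ for all $\tau\ge K$. Up to the first violation we have $|\xi_j|\le\delta$, and so
\begin{equation}
u\cdot\sin\xi=\sum_j(\xi_j-\bar\xi)(\sin\xi_j-\sin\bar\xi)\ge\|u\|^2\cos\delta .
\end{equation}
By It\^o's formula, the drift of $\|u\|^2$ is then at most $-2\|u\|^2\cos\delta/\tau+\sigma^2/\tau^2$.

This has two consequences. First, $\|u\|^2+\sigma^2/\tau$, stopped at the first violation, is a nonnegative supermartingale. The maximal inequality and Markov's inequality for $\bar\xi$ show that a run is bad with probability at most $p=C/K$. We take $K$ so large that $\sqrt p\le1/8$.

Second, the stopped process $\tau^{2\cos\delta}(\|u\|^2-\Lambda/\tau)$ is a supermartingale, which gives
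\begin{equation}
\mathbb E[I(\tau);\text{good}]\le\frac\Lambda\tau+\frac CK\left(\frac K\tau\right)^{2\cos\delta}. \label{track}
\end{equation}
Let $Z=\int_0^TI\,d\tau$ for an uninterrupted run. Since $2\cos\delta>1$, we have $\mathbb E[Z;\text{good}]\le L$ with $L=\Lambda\ln T+O(1)$. The ages in $[T/2,T]$ contribute only $O(1)$.

\emph{Loss of lock:} A bad run could waste of order $n$ photons. We therefore start a new run whenever the counters have registered $M=\lceil\gamma\eta L/\sqrt p\rceil$ clicks in the current one. For coherent light the counting noise is independent of the homodyne noise. The restart thus occurs when $\gamma\eta\int I\,d\tau$ reaches a sum $\Gamma$ of $M$ unit exponential variables, independent of the uninterrupted run.

A run costs at most $\min(Z,\Gamma/\gamma\eta)$. The bad event therefore contributes at most $pM/\gamma\eta\le\sqrt p\,L+O(1)$ to its mean cost, and the whole mean cost is at most $(1+\sqrt p)L+O(1)$. By Chebyshev's and Markov's inequalities, the probability of a restart within time $T$ is at most
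\begin{equation}
p+\Pr(\Gamma<M/2)+\Pr(\text{good},\ \gamma\eta Z\ge M/2)\le p+\frac4M+2\sqrt p\le4\sqrt p
\end{equation}
for large $n$.

Each run has fresh noise, so the mean number of runs after the first is at most $8\sqrt p$. Together they cost at most $9\sqrt p\,L+O(1)$. Let $S_c(\tau_1,\tau_2)$ be the mean stray number in an interval for coherent inputs. Uniformly in $\theta$, we have shown that
\begin{equation}
S_c(0,T)\le(1+10\sqrt p)L+O(1),\qquad S_c(T/2,T)\le10\sqrt p\,L+O(1). \label{coh}
\end{equation}

\emph{Number states:} The light that a cavity emits during $[0,T]$ is a binomial mixture of number states of the flat mode on that interval. A coherent input averaged over $\theta_j$ is a Poisson mixture of the same states. Writing $\wp_\mu$ for the Poisson law of mean $\mu$, the ratio of the weights is
\begin{equation}
\frac{\binom nl\epsilon^l(1-\epsilon)^{n-l}}{\wp_{\epsilon n}(l)}=\frac{\wp_{(1-\epsilon)n}(n-l)}{\wp_n(n)} .
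\end{equation}
By Stirling's formula its maximum over $l$ tends to $(1-\epsilon)^{-1/2}<1+\epsilon$. For large $n$, the joint state of the light from the cavities is therefore bounded, as an operator, by $(1+\epsilon)^N$ times the phase-averaged coherent state.

The protocol acts only on the emitted light, so a mean stray number is a positive linear functional of this state. Equation (\ref{coh}) thus holds for number states, with an extra factor $(1+\epsilon)^N$.

\emph{Remaining light:} Choose a time $\tau_*$ uniformly in $[T/2,T]$ and freeze all phase shifters at $\tau_*$. Whatever the record, the later light of each source occupies the flat mode on $(\tau_*,n]$. The mean stray flux therefore keeps the value it had at $\tau_*$. Averaged over $\tau_*$, that value is $2/T$ times the stray number of the unfrozen protocol in $[T/2,T]$. It lasts for a time of at most $n=T/\epsilon$. Altogether,
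\begin{equation}
\limsup_{n\to\infty}\frac S{\ln n}\le(1+\epsilon)^N\left(1+10\sqrt p+\frac{20\sqrt p}\epsilon\right)\Lambda .
\end{equation}
Let $K\to\infty$, so that $p\to0$, and then let $\epsilon,\gamma,\delta\to0$. The right side tends to $(N-1)/(4\eta)$. Together with Eq. (\ref{low}), this proves Eq. (\ref{r3}).

\section{Discussion and conclusion}

We have extended two-photon steering to any number of sources and photons and found its limits. For many single-photon emitters, a fraction $\eta/2$ of the light can be sent to one port without post-selection, compared with $1/N$ without feedback. At $\eta=1$, the optimum $(N+1)/2$ is what one would obtain if the emitters were in the symmetric Dicke state before every emission. For large number states, the cost of directing the light is logarithmic in $n$, whereas the scheme of Ref. \cite{Cable} detects a fixed fraction. Detector loss changes only the prefactor, by $1/\eta$.

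Equation (\ref{r3}) also holds for laser pulses of mean photon number $n$ and independent, uniformly random phases. The upper bound is Eq. (\ref{coh}) with $T=n$. For the lower bound, such pulses are Poisson mixtures of number states, so $k$ is Poissonian and Eq. (\ref{low}) holds with $2n$ in place of $2n+1$. A closed loop with a local oscillator thus replaces the square-root cost of tap-and-correct combining \cite{Naja}, which uses neither, by a logarithm.

The results also bear on the interpretation proposed in Ref. \cite{Yang}. Entanglement between the sources is one way to reach the optimum, but it is not necessary. The protocol of Sec. II C attains Eq. (\ref{r1}) while the sources remain in a product state for every record.

Our protocols assume identical sources and negligible feedback delay. The upper bound in Eq. (\ref{r2}) uses number-dependent level shifts and a measurement of port 1, and Eq. (\ref{r3}) is asymptotic at fixed $N$. The limits of Sec. II B hold for any delay and any detector. We leave open the optimum for photon counting without a local oscillator beyond the two-photon case.

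\end{document}
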